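\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\cl}{{\rm cl}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Hyperbolic Kac--Moody Calogero models]
{On the non-integrability of hyperbolic Kac--Moody Calogero models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

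The Calogero model of a finite reflection group \cite{OP} is completely
integrable. Heckman \cite{He} obtained its integrals from Dunkl
operators, together with the shift operators which relate different
values of the coupling. In \cite{Le}, which has an appendix written with
Zagier, Lechtenfeld defined a Calogero model for the Weyl group of the
hyperbolic Kac--Moody algebra $AE_3$, both on Minkowski space and on the
hyperbolic plane. He found that the standard Dunkl operators on Minkowski
space fail to commute, which cast doubt on integrability but did not
decide it, and he anticipated a connection with quantum chaos. Models for
other infinite Weyl groups were proposed in \cite{CFQ}.

In this paper we settle the integrability question in the negative. We
treat every hyperbolic reflection group of finite covolume in dimension
at least two, including the Weyl group of $E_{10}$, and every nonzero
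coupling. We prove that all integrals which are polynomial in the
momenta, classical or quantum, are polynomials in the Hamiltonian and its
angular part, even if they are defined only on a small open set. We also
prove that there are no shift operators. The potential is allowed to
contain any homogeneous analytic correction, so that neither a different
regularization of the sum over real roots nor a contribution of imaginary
roots restores integrability. For repulsive couplings we show more. The
classical $AE_3$ model has a horseshoe at every large energy, and no
additional analytic integral. The quantum model is, in any rank, quantum
ergodic whenever its potential is bounded below.

Each of the proofs rests on a computation at a generic point of one
mirror. That the poles of a potential constrain the symbols of its
integrals is known from the work of Chalykh and Veselov \cite{CV} and of
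Taniguchi \cite{Ta} on finite arrangements. Our version of this
constraint uses the Saint-Venant compatibility conditions (see
\cite{Sh}), and requires no assumption on the integral near the mirrors.
The comparison of steep potentials with billiards is studied in general
in \cite{RRT}. The proof of quantum ergodicity follows the method of
G\'erard and Leichtnam \cite{GL} for billiards; see also \cite{ZZ}.

\section{Preliminaries}

\subsection{Hyperbolic reflection groups}

Let $n\ge2$, and let $V$ be a real vector space of dimension $n+1$ with a
scalar product $x\cdot y$ of signature $(-,+,\dots,+)$. Let $C$ be the
open future cone, $r=\sqrt{-x\cdot x}$, and $X=\{x\in C: r=1\}$ the
hyperbolic space. Denote by $G$ the identity component of $O(V)$. It acts
transitively on $\Sigma=\{\alpha\in V:\alpha\cdot\alpha=1\}$.

Let $W$ be a discrete group of isometries of $X$ generated by
reflections, whose open chamber $P\subset X$ has finite volume. The Weyl
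groups of symmetrizable hyperbolic Kac--Moody algebras of rank $n+1$ are
examples. Let $R\subset\Sigma$ be the set of unit normals to the mirrors
of $W$, and let $R_+$ contain one vector from each pair $\pm\alpha$. The
mirrors $\alpha^\perp$ are locally finite in $C$. We write $C_\reg$ and
$X_\reg$ for their complements in $C$ and $X$.

\begin{lemma}\label{dense}
Let $\Phi(\alpha,x,v)$ be a polynomial on $V^3$. Suppose that the
condition
$$
\Phi(\alpha,x,v)=0\quad\text{for all }x,v\in\alpha^\perp
$$
holds for all $\alpha$ in one $W$-orbit in $R$. Then it holds for all
$\alpha\in\Sigma$.
\end{lemma}

\begin{proof}
The lattice $W\cap G$ is Zariski dense in $G$ by Borel's theorem
\cite{Bo}. Hence the orbit is Zariski dense in $\Sigma$. Apply this to
the polynomials
$\alpha\mapsto\Phi(\alpha,x-(\alpha\cdot x)\alpha,v-(\alpha\cdot v)\alpha)$,
where $x,v\in V$.
\end{proof}

\subsection{The models}

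Let $c:R\to\bC$ be a $W$-invariant function.

\begin{definition}
A \emph{Calogero potential with coupling $c$} is a function
$U:C_\reg\to\bC$, homogeneous of degree $-2$, such that for each
$x_0\in C$ the difference
$$
U(x)-\sum_{\alpha\in R_+,\ \alpha\cdot x_0=0}
\frac{c_\alpha}{(\alpha\cdot x)^2}
$$
extends to a real analytic function near $x_0$.
\end{definition}

Let $\Box$ and $\Delta$ be the Laplace operators of $V$ and $X$, and put
$u=U|_X$. The Hamiltonian and the angular Hamiltonian are
$$
H=-\Box+U,\qquad L=-\Delta+u.
$$
We also regard $L$ as an operator on $C_\reg=(0,\infty)\times X_\reg$.
Then
\begin{equation}\label{polar}
H=\partial_r^2+\frac nr\,\partial_r+\frac1{r^2}L,
\end{equation}
so $[H,L]=0$. We identify $V^*$ with $V$. The classical Hamiltonians are
$$
H^\cl=p\cdot p+U,\qquad L^\cl=\ell+r^2U,\qquad\text{where }
\ell=(x\cdot p)^2-(x\cdot x)(p\cdot p).
$$
As a function on $T^*X_\reg$, the second one is $L^\cl=|\xi|^2+u$.

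The following observation gives convergence in the examples. Fix a
Euclidean norm on $V$. As $\alpha\in R$ goes to infinity,
$\alpha/\|\alpha\|$ approaches the light cone. So on a small complex
neighborhood of any point of $C$, the ratio $|\alpha\cdot x|/\|\alpha\|$
is bounded away from zero, apart from finitely many $\alpha$.

\begin{example}\label{AE3}
For $AE_3$ we have $n=2$ and $W=PGL_2(\bZ)$, and $R$ is the set of
integer solutions of $k^2+lm=1$. The model of \cite{Le} is, up to a factor
of $2$ in the Hamiltonian,
$$
U(x)=g(g-1)\sum_{\alpha\in R_+}\frac1{(\alpha\cdot x)^2},
$$
with $g^2$ in place of $g(g-1)$ in the classical case. By the divisor
bound there are $O(T^{3/2})$ roots of norm at most $T$. Hence the series
converges normally, and $U$ is a Calogero potential.
\end{example}

\begin{example}\label{general}
For any $W$ and any integer $N\ge n-1$, the series
$$
U(x)=\sum_{\alpha\in R_+}\frac{c_\alpha}{(\alpha\cdot x)^2}
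\Bigl(1+\frac{(\alpha\cdot x)^2}{r^2}\Bigr)^{-N}
$$
is a $W$-invariant Calogero potential, which is positive if $c>0$.
Indeed, fix $o\in X$, and let $s_\alpha$ be the reflection in
$\alpha^\perp$. Then $\|\alpha\|^2$ is comparable to
$e^{d(o,s_\alpha o)}$, and $\sum_{w\in W}e^{-s\,d(o,wo)}$ converges for
$s>n-1$.
\end{example}

\subsection{Killing tensors}

We define principal symbols by replacing the derivative along $v\in V$
with $p\cdot v$. For functions of $(x,p)$, let $\partial^x_v$ and
$\partial^p_v$ be the derivatives along $v$ in the two variables, and let
$\nabla_p$ be the gradient in $p$. Let $D$ be the derivative in $x$ along
$p$, so that
\begin{equation}\label{heis}
[\partial^p_v,D]=\partial^x_v,\qquad[\partial^x_v,D]=0.
\end{equation}
If $Q$ has order $m$ and symbol $\sigma$, then the symbol of $[\Box,Q]$
in order $m+1$ is $2D\sigma$. The next lemma is classical.

\begin{lemma}\label{killing}
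Let $\sigma$ be a homogeneous polynomial of degree $m$ in $p$, with
smooth coefficients on a connected open subset of $V$. If $D\sigma=0$,
then $\sigma$ is a polynomial in $(x,p)$, and it is the symbol of a
differential operator $\widehat\sigma$ which commutes with $\Box$.
\end{lemma}

\begin{proof}
By \eqref{heis},
$D^k(\partial_v^p)^k\sigma=(-1)^kk!\,(\partial^x_v)^k\sigma$. The left
side vanishes for $k=m+1$ and all $v$, so $\sigma$ is a polynomial. Let
$\widehat\sigma$ be obtained from $\sigma$ by symmetric (Weyl) ordering.
As $\Box$ is quadratic, $[\Box,\widehat\sigma]$ is the symmetric ordering
of $2D\sigma=0$.
\end{proof}

\section{The non-integrability theorem}

\subsection{Integrals and shift operators}

Let $U$ be a Calogero potential with coupling $c$. Let $O\subset C_\reg$
and $O'\subset X_\reg$ be nonempty connected open sets. All coefficients
below are only assumed to be $C^\infty$.

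\begin{theorem}\label{main}
Assume that $c$ is not identically zero.
\begin{enumerate}
\item[(i)] A differential operator on $O$ which commutes with $H$ is a
polynomial in $H$ and $L$.
\item[(ii)] A differential operator on $O'$ which commutes with $L$ is a
polynomial in $L$.
\item[(iii)] The same statements hold for $H^\cl$, $L^\cl$, the Poisson
bracket, and functions on $T^*O$, $T^*O'$ which are polynomial in the
momenta.
\end{enumerate}
\end{theorem}

Complete integrability would require $n+1\ge3$ independent integrals for
$H$, and $n\ge2$ for $L$. Thus none of these systems is completely
integrable.

\begin{theorem}\label{shift}
Let $H',L'$ be attached to a Calogero potential $U'$ with coupling
$c'\ne c$ (one of the two couplings may be zero). If a differential
operator $Q$ satisfies $H'Q=QH$ on $O$, or $L'Q=QL$ on $O'$, then $Q=0$.
\end{theorem}

We deduce both theorems from the two lemmas which follow.

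\subsection{The condition on a mirror}

Call a function on $C_\reg$ \emph{meromorphic} if near each $x_0\in C$ it
becomes real analytic after multiplication by a product of linear forms
$\alpha\cdot x$, $\alpha\in R$. Since $C$ is connected, a meromorphic
function which vanishes on a nonempty open set is zero.

\begin{lemma}\label{key}
Let $F(x,p)$ be a homogeneous polynomial of degree $k\ge0$ in $p$ with
meromorphic coefficients. Suppose that $F=D\rho$ over $O$, where $\rho$
is a homogeneous polynomial of degree $k-1$ in $p$ with smooth
coefficients ($\rho=0$ if $k=0$). Suppose also that near a point
$x_0\in C\cap\alpha^\perp$ we have
$$
F=(\alpha\cdot x)^{-j}F_0,\qquad j\ge1,
$$
with $F_0$ analytic. Then $F_0(x,v)=0$ for all $x\in\alpha^\perp$ near
$x_0$ and all $v\in\alpha^\perp$.
\end{lemma}

\begin{proof}
Consider the Saint-Venant operator
$$
\Lambda=\partial^x_\alpha\partial^p_v-\partial^x_v\partial^p_\alpha.
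$$
It commutes with $D$ by \eqref{heis}, and it lowers the degree in $p$ by
one. Therefore $\Lambda^kF=D\Lambda^k\rho=0$ on $O$. Being meromorphic,
$\Lambda^kF$ vanishes everywhere.

Since $\alpha\cdot v=0$, the derivative $\partial^x_v$ does not increase
the order of a pole along $\alpha^\perp$. So only the term
$(\partial_\alpha^x\partial_v^p)^k$ of $\Lambda^k$ can produce a pole of
order $j+k$. The restriction of $(\alpha\cdot x)^{j+k}\Lambda^kF$ to
$\alpha^\perp$ is therefore
$$
(-1)^k\,j(j+1)\cdots(j+k-1)\;k!\;F_0(x,v),
$$
and this has to be zero.
\end{proof}

\subsection{Invariance of the symbol}

\begin{lemma}\label{inv}
Let $\sigma(x,p)$ be a polynomial with $D\sigma=0$. Suppose that
\begin{equation}\label{quasi}
\alpha\cdot\nabla_p\sigma(x,v)=0\quad\text{for all }x,v\in\alpha^\perp
\end{equation}
and all $\alpha\in\Sigma$. Then $\sigma$ is a polynomial in $p\cdot p$
and $\ell$.
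\end{lemma}

\begin{proof}
Let $x\in C$, and let $K_x\cong SO(n)$ be its stabilizer in $G$. If $A$
lies in the Lie algebra of $K_x$, then $Ap$ is orthogonal to $p$ and to
the timelike vector $x$. So $Ap$ is either zero or a multiple of a vector
$\alpha\in\Sigma$ with $x,p\in\alpha^\perp$. By \eqref{quasi}, the
function $\sigma(x,\cdot)$ is $K_x$-invariant.

Fix $x\in C$ and a vector $p$ not proportional to $x$. Choose $s\ne0$ so
that $x'=x+sp$ lies in $C$. Since $D\sigma=0$, we have
$$
\varphi(g):=\sigma(gx,gp)=\sigma(gx',gp),\qquad g\in G.
$$
Hence $\varphi$ is right invariant under both $K_x$ and $K_{x'}$.

These two subgroups generate $G$. To see this, let $\Pi$ be the span of
$x$ and $p$, let $N=\Pi^\perp$, and let $e,e'$ be a basis of $\Pi$ with
$e\perp x$ and $e'\perp x'$. Inside $\mathfrak{so}(V)=\wedge^2V$, the two
Lie algebras are $\wedge^2N\oplus(e\wedge N)$ and
$\wedge^2N\oplus(e'\wedge N)$. The remaining basis vector $e\wedge e'$
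equals $\pm[e\wedge\nu,e'\wedge\nu]$ for a unit vector $\nu\in N$, which
exists because $n\ge2$.

Thus $\varphi$ is constant, and $\sigma$ is $G$-invariant. As
$\dim V\ge3$, the first fundamental theorem of invariant theory shows
that $\sigma$ is a polynomial in the algebraically independent functions
$x\cdot x$, $x\cdot p$ and $p\cdot p$. Replacing $x$ by
$x-\frac{x\cdot p}{p\cdot p}\,p$ does not change $\sigma$, so
$\sigma\in\bC[\ell,(p\cdot p)^{\pm1}]$. Negative powers cannot occur,
because $\ell\equiv(x\cdot p)^2$ modulo $p\cdot p$.
\end{proof}

\subsection{Proofs of the theorems}

Let $Q\neq0$ be an operator on $O$ of order $m$, with symbol $\sigma$.
The equation $H'Q=QH$ reads
\begin{equation}\label{eq}
[\Box,Q]=U'Q-QU.
\end{equation}
In order $m+1$ it gives $D\sigma=0$, so Lemma \ref{killing} applies. Let
$\sigma_1$ be the symbol of $Q-\widehat\sigma$ in order $m-1$. In order
$m$, equation \eqref{eq} gives
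\begin{equation}\label{first}
2D\sigma_1=(U'-U)\sigma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{shift}]
Choose a $W$-orbit in $R$ on which $c'\ne c$. For $\alpha$ in this orbit,
apply Lemma \ref{key} to \eqref{first}, with $j=2$, at a point of
$C\cap\alpha^\perp$ lying on no other mirror. Since $\sigma$ is a
polynomial, we get $\sigma(x,v)=0$ for all $x,v\in\alpha^\perp$. By Lemma
\ref{dense}, this holds for every $\alpha\in\Sigma$. But any $x\in C$ and
$v\in V$ are orthogonal to a common $\alpha\in\Sigma$. Hence $\sigma=0$,
a contradiction. By \eqref{polar}, an operator on $O'$ intertwining $L$
and $L'$ also intertwines $H$ and $H'$ on the cone over $O'$, so it is
zero as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) We use induction on $m$. If $m=0$, then $D\sigma=0$ means that $Q$ is
constant. Let $m\ge1$. Now $U'=U$, so $D\sigma_1=0$ by \eqref{first}. Let
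$\sigma_2$ be the symbol of $Q-\widehat\sigma-\widehat\sigma_1$ in order
$m-2$. In order $m-1$, equation \eqref{eq} gives
\begin{equation}\label{second}
2D\sigma_2=-dU(\nabla_p\sigma).
\end{equation}
At a generic point of $\alpha^\perp$, the most singular part of the right
side is
$$
2c_\alpha(\alpha\cdot x)^{-3}\,\alpha\cdot\nabla_p\sigma.
$$
So Lemma \ref{key} yields \eqref{quasi} whenever $c_\alpha\ne0$, and
Lemma \ref{dense} extends it to all $\alpha\in\Sigma$. By Lemma
\ref{inv}, $\sigma$ is a homogeneous polynomial in $-p\cdot p$ and
$-\ell$, which are the symbols of $H$ and $L$. Subtracting the same
polynomial in $H$ and $L$ from $Q$ lowers the order.

(ii) By \eqref{polar}, $Q$ commutes with $H$ on the cone over $O'$. So
$Q=f(H,L)$ for a polynomial $f$. Dilations fix $Q$ and $L$, and rescale
$H$. Since $H$ and $L$ are algebraically independent, $f$ does not depend
on its first argument.

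(iii) Let $\sigma$ and $\sigma_2$ be the homogeneous parts of degrees $m$
and $m-2$ of an integral of $H^\cl$ of degree $m$. Then $D\sigma=0$, and
\eqref{second} holds with the opposite sign. The arguments for (i) and
(ii) now apply without change.
\end{proof}

\begin{remark}
The homogeneity of $U$ was not used in the proof that
$\sigma\in\bC[p\cdot p,\ell]$. So models of Sutherland type, with
potential $\sum_\alpha c_\alpha/\sinh^2(\alpha\cdot x)$, also have at
most two integrals with independent principal symbols.
\end{remark}

\section{Chaos in the classical $AE_3$ model}

In this section $X$ is the upper half-plane and $W=PGL_2(\bZ)$. We assume
that $U$ is real and $W$-invariant and that $c>0$. This includes the
classical model of Example \ref{AE3} for all real $g\neq0$.

\begin{theorem}\label{chaos}
There is $E_0$ such that for every $E>E_0$ the flow on the level
$\{L^\cl=E\}\subset T^*P$ has a hyperbolic periodic orbit with a
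transverse homoclinic orbit. In particular, it has a compact invariant
set of positive topological entropy. Every real analytic integral $F$ of
$L^\cl$ on $T^*P$ satisfies $dF\wedge dL^\cl=0$.
\end{theorem}

Rescaling the momenta and the time, we replace the level $\{L^\cl=E\}$ by
the level $\{L_\varepsilon=1\}$, where
$$
L_\varepsilon=|\xi|^2+\varepsilon u,\qquad\varepsilon=1/E.
$$
By the flow of $L_0$ we mean the billiard flow in $P$, that is, the
geodesic flow of $X$ modulo $W$. Call a geodesic \emph{regular} if it is
not a mirror and contains no point where two mirrors meet.

\begin{lemma}\label{smooth}
Consider a compact segment of a regular geodesic with endpoints in
$X_\reg$, and its image in the billiard. Near the initial covector and
the duration of this trajectory, the flow map of $L_\varepsilon$ is a
smooth function of the covector, the time, and
$\varepsilon\in[0,\varepsilon_0)$, for some $\varepsilon_0>0$.
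\end{lemma}

\begin{proof}
Only the passage near a wall needs an argument. Use Fermi coordinates, in
which the metric is $dt^2+\cosh^2t\,dy^2$ and the chamber is given by
$t>0$. Let $\tau,\eta$ be the momenta. As $\alpha\cdot x=\pm\sinh t$, we
have $u=c_\alpha t^{-2}+w(t,y)$, where $w$ is analytic and even in $t$.
Put
$$
\beta=t\tau,\qquad\kappa=\tau^2+\varepsilon c_\alpha t^{-2}.
$$
Then
$$
t^2=\frac{\beta^2+\varepsilon c_\alpha}{\kappa},\qquad
d\tau\wedge dt=\frac{d\kappa\wedge d\beta}{2\kappa},\qquad
L_\varepsilon=\kappa+\frac{\eta^2}{\cosh^2t}+\varepsilon w(t,y).
$$
For $\varepsilon>0$, the map $(t,\tau)\mapsto(\beta,\kappa)$ is a
diffeomorphism from $\{t>0\}$ onto $\{\kappa>0\}$. For $\varepsilon=0$,
it identifies $\{\kappa>0\}$ with the quotient of $\{\tau\ne0\}$ by the
reflection $(t,\tau)\mapsto(-t,-\tau)$. The function $L_\varepsilon$
involves $t$ only through smooth functions of $t^2$. Hence in the
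coordinates $(\beta,\kappa,y,\eta)$ the Hamiltonian vector field is
smooth up to and including $\varepsilon=0$, where it generates the
billiard flow. The change of coordinates is itself smooth in
$\varepsilon$ where $t>0$ and $\tau\ne0$. The lemma now follows from the
smooth dependence of solutions on parameters.
\end{proof}

The functions $t^2,\beta,\kappa$ are the usual coordinates on the rank
one Calogero--Moser space. Their use in deforming $T^*X/W$ is the
classical counterpart of the construction in \cite{Et}.

\begin{lemma}\label{four}
The four geodesics from $-\sqrt d$ to $\sqrt{d'}$, where
$d,d'\in\{11,23\}$, are regular.
\end{lemma}

\begin{proof}
They are not mirrors, since the endpoints of mirrors lie in
$\bQ\cup\{\infty\}$. Mirrors meet only at the translates of $i$ and
$e^{\pi i/3}$. These are roots of integer polynomials $a_2z^2+a_1z+a_0$
of discriminant $-4$ or $-3$. Such a root lies on the geodesic with real
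endpoints $z_1,z_2$ exactly when
$$
2a_2z_1z_2+a_1(z_1+z_2)+2a_0=0.
$$
For $d\ne d'$ this is impossible, as $1,\sqrt{11},\sqrt{23},\sqrt{253}$
are linearly independent over $\bQ$. For $d=d'$ it gives $a_0=da_2$, so
the discriminant is a square modulo $d$. But neither $-3$ nor $-4$ is a
square modulo $11$ or modulo $23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chaos}]
By Pell's equation, the two geodesics of Lemma \ref{four} with $d=d'$
project to periodic orbits. The other two project to heteroclinic orbits
joining them, one in each direction. The geodesic flow of $X$ is Anosov,
so the periodic orbits are hyperbolic and the heteroclinic intersections
are transverse in the energy level.

Choose cross-sections to the periodic orbits over interior points of $P$.
By Lemma \ref{smooth}, the two return maps and the transition maps along
compact pieces of the heteroclinic orbits depend smoothly on
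$\varepsilon\ge0$. So the transverse heteroclinic cycle persists for all
small $\varepsilon>0$. By the inclination lemma, each of the two periodic
orbits has a transverse homoclinic orbit. The Birkhoff--Smale theorem
then provides a horseshoe, and hence positive entropy (see
\cite[Chapter 6]{KH}).

The last assertion follows by the argument of \cite[Chapter III]{Mo}. Let
$\gamma_E$ be one of the periodic orbits; it depends smoothly on $E$. By
continuity, $F$ is constant on the unstable manifold of $\gamma_E$. In a
cross-section, this manifold contains infinitely many distinct arcs
converging in $C^1$ to the local unstable curve. Hence the analytic
function $F$ is constant near $\gamma_E$ in the energy level. Near a
point of $\gamma_{E_1}$, $E_1>E_0$, choose an analytic coordinate box in
which $L^\cl$ is a coordinate. For $E$ close to $E_1$, the slice
$L^\cl=E$ of this box is connected and meets $\gamma_E$, so $F$ is
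constant on it. Thus $dF\wedge dL^\cl$ vanishes on an open set, and
therefore on all of $T^*P$.
\end{proof}

\section{Quantum ergodicity}

\subsection{The Weyl law}

We return to an arbitrary $W$. Assume that $u$ is real and bounded below
on $P$. This forces $c\ge0$. It holds in Example \ref{AE3} for $g\ge1$,
and in Example \ref{general} for $c\ge0$. After adding a constant, we may
assume that $u\ge0$.

Let $L_P$ be the Friedrichs extension of $L$ from $C_c^\infty(P)$, and
let $q$ be its quadratic form. Let $\nu$ be the Liouville probability
measure on the unit cotangent bundle $S^*P$. Denote by $\Psi$ the algebra
of classical pseudodifferential operators of order zero whose kernels
have compact support in $P\times P$, and by $\sigma_A$ the principal
symbol of $A\in\Psi$.

\begin{proposition}\label{weyl}
The operator $L_P$ has discrete spectrum $0<E_1\le E_2\le\cdots$, and
$$
N(E):=\#\{j:E_j\le E\}\sim
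\frac{\vol(P)}{(4\pi)^{n/2}\,\Gamma(n/2+1)}\,E^{n/2}.
$$
For any orthonormal basis of eigenfunctions $\psi_j$ and any $A\in\Psi$,
\begin{equation}\label{local}
\lim_{E\to\infty}\frac1{N(E)}\sum_{E_j\le E}\langle A\psi_j,\psi_j\rangle
=\int\sigma_A\,d\nu.
\end{equation}
\end{proposition}

\begin{proof}
Let $k(s,x,y)$ be the heat kernel of $L_P$. Given a relatively compact
open set $O\subset P$, choose a Schr\"odinger operator on a closed
manifold which agrees with $L$ on $O$, and let $k'$ be its heat kernel.
On $O\times O$ the difference $k-k'$, extended by zero to $s\le0$, solves
the hypoelliptic equation $(2\partial_s+L_x+L_y)(k-k')=0$. So it is
smooth, and vanishes to infinite order at $s=0$. The standard asymptotics
on a closed manifold therefore give, as $s\to0$,
$$
(4\pi s)^{n/2}k(s,x,x)\to1,\qquad
(4\pi s)^{n/2}\Tr(Ae^{-sL_P})\to\vol(P)\int\sigma_A\,d\nu .
$$
Since $u\ge0$, the Feynman--Kac formula bounds $k(s,x,x)$ by the diagonal
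value of the heat kernel of $X$. That value is independent of $x$ and is
asymptotic to $(4\pi s)^{-n/2}$. As $\vol(P)<\infty$, the operator
$e^{-sL_P}$ is of trace class, and dominated convergence gives
$(4\pi s)^{n/2}\Tr e^{-sL_P}\to\vol(P)$. Karamata's Tauberian theorem now
yields the asymptotics of $N(E)$, as well as \eqref{local} for $A=B^*B$,
$B\in\Psi$. Such operators span $\Psi$ by polarization.
\end{proof}

\subsection{The equidistribution theorem}

\begin{theorem}\label{QE}
For any orthonormal basis of eigenfunctions $\psi_j$ of $L_P$ there is a
set of indices of density one along which
$$
\langle A\psi_j,\psi_j\rangle\to\int\sigma_A\,d\nu
\qquad\text{for all }A\in\Psi .
$$
In particular, along this set the probability densities $|\psi_j|^2$
converge weakly to $1/\vol(P)$.
\end{theorem}

\begin{proof}
By the usual diagonal argument \cite[Chapter 15]{Zw}, it is enough to
show that for each self-adjoint $A\in\Psi$ the mean of
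$|\langle A\psi_j,\psi_j\rangle-\int\sigma_A\,d\nu|$ over $E_j\le E$
tends to zero. Suppose that this fails. Replacing $A$ by $-A$ if
necessary, we find $\delta>0$, numbers $T_k\to\infty$, and sets
$J_k\subset\{j:E_j\le T_k\}$ such that $|J_k|\ge\delta N(T_k)$,
$\min J_k\to\infty$, and
\begin{equation}\label{bad}
\langle A\psi_j,\psi_j\rangle\ge\int\sigma_A\,d\nu+\delta
\qquad(j\in J_k).
\end{equation}

Write $\Av_k$ for the mean over $j\in J_k$, and put $h_j=E_j^{-1/2}$. We
use the basic facts on semiclassical defect measures
\cite[Chapter 5]{Zw}, which are local and apply equally to such means.
After passing to a subsequence, there is a positive measure $\mu$ such
that
$$
\Av_k\langle\Op_{h_j}(a)\psi_j,\psi_j\rangle\to\int a\,d\mu,
\qquad a\in C_c^\infty(T^*P).
$$
Over compact subsets of $P$ the $\psi_j$ are microlocalized on $S^*P$.
The measure $\mu$ is supported there, it is annihilated by the
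Hamiltonian vector field $\Xi$ of $|\xi|^2$, and
$\Av_k\langle B\psi_j,\psi_j\rangle\to\int\sigma_B\,d\mu$ for $B\in\Psi$.

Applying \eqref{local} to operators $B^*B$, we get
$\mu\le\delta^{-1}\nu$. Thus $\mu=f\nu$ with $f$ bounded. Moreover, $f$
is constant along almost every geodesic chord of $P$. Formula
\eqref{local} also holds for multiplication by $1-\phi$, where
$\phi\in C^\infty_c(P)$ and $0\le\phi\le1$. Hence for every relatively
closed set $Y\subset P$,
\begin{equation}\label{tight}
\limsup_{k\to\infty}\,\Av_k\|\psi_j\|^2_{L^2(Y)}
\le\frac{\vol(Y)}{\delta\vol(P)}.
\end{equation}
So no mass is lost at the walls or in the cusps, and $\mu$ is a
probability measure.

Let $Z$ be an open facet of $P$. A covector $(y,\eta)\in T^*Z$ with
$|\eta|<1$ determines a chord arriving at $y$ and a chord leaving $y$,
both with tangential momentum $\eta$. Let $f_-(y,\eta)$ and $f_+(y,\eta)$
be the values of $f$ on them. Lemma \ref{reflect} below shows that
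$f_+=f_-$ almost everywhere. Hence the $W$-invariant extension of $f$ to
$S^*X$ is invariant under the geodesic flow. This flow is ergodic modulo
any lattice \cite{Ho}, so $f$ is constant and $\mu=\nu$. This contradicts
\eqref{bad}.
\end{proof}

\begin{lemma}\label{reflect}
In the above notation, $f_+=f_-$ almost everywhere.
\end{lemma}

\begin{proof}
Take a small relatively compact open set $Z_0\subset Z$ and a collar
$(0,t_0)\times Z_0\subset P$ whose closure meets no other mirror. In
Fermi coordinates the metric is $dt^2+\cosh^2t\,g_Z$. Conjugate by
$(\cosh t)^{(n-1)/2}$, so that the measure becomes $dt\,d\vol_Z$. Then
$$
L=-\partial_t^2+\frac{c_\alpha}{t^2}-\frac{\Delta_Z}{\cosh^2t}+w(t,y),
$$
where $w$ is bounded.

Let $b\in C_c^\infty(T^*Z_0)$, and let $B=\Op_h(b)$ act in the variable
$y$, with kernel compactly supported in $Z_0\times Z_0$. Let
$\chi\in C_c^\infty([0,t_0))$ be equal to $1$ near $0$, and put
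$M=\chi(t)B$. Since $c_\alpha$ is constant, \emph{$M$ commutes with the
singular term of $L$}. Therefore
\begin{equation}\label{comm}
ih[L,M]=2\chi'(t)(-ih\partial_t)B
+\frac{\chi(t)}{\cosh^2t}\Op_h(\Xi_Zb)+O_{L^2\to L^2}(h),
\end{equation}
where $\Xi_Z$ is the Hamiltonian vector field of $|\eta|^2$ on $T^*Z$.
The symbol of the right side is $\Xi(\chi b)$.

The operators $M$ and $M^*$ preserve $C_c^\infty(P)$. For fixed $h$ they
are bounded in the form norm, because they are bounded in $H^1$ and
commute with $1/t$. So the identity
$$
\langle[L,M]\psi,\psi\rangle=q(M\psi,\psi)-q(\psi,M^*\psi)
$$
extends by continuity from $C_c^\infty(P)$ to the form domain. Its right
side vanishes for $\psi=\psi_j$.

Now take $h=h_j$, pair \eqref{comm} with $\psi_j$, and average over
$J_k$. Insert a cutoff $\theta(t)$ which vanishes for $t\le\varepsilon$
and equals $1$ for $t\ge2\varepsilon$, where $\varepsilon$ is so small
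that $\theta=1$ on the support of $\chi'$. The part containing $\theta$
lives over a compact subset of $P$. There $\psi_j$ is microlocalized on
$S^*P$, so we may cut off the normal momentum as well, and this part
converges to $\int\theta\,\Xi(\chi b)\,d\mu$. Up to $O(h_j)$, the other
part is bounded by a fixed constant times the mass of $\psi_j$ in
$(0,2\varepsilon]\times\overline{Z_0}$. By \eqref{tight}, its
contribution to the limit is $O(\varepsilon)$. Letting $\varepsilon\to0$,
we obtain
$$
\int\Xi(\chi b)\,f\,d\nu=0.
$$

Almost every chord has both ends on open facets. By Santal\'o's formula,
$\nu$ is a constant multiple of the product of the time along a chord and
the symplectic measure $dy\,d\eta$ at either of its ends. Integrating
along chords turns the last equation into
$$
\int_{|\eta|<1}b\,(f_--f_+)\,dy\,d\eta=0.
$$
Since $Z_0$ and $b$ are arbitrary, the lemma follows.
\end{proof}

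Theorem \ref{QE} leaves room for a sparse exceptional sequence of
eigenfunctions. We expect that there is none.

\begin{conjecture}
For the model of Example \ref{AE3} with $g\ge1$, the convergence in
Theorem \ref{QE} holds along the whole sequence.
\end{conjecture}

For $g=1$ the eigenfunctions are the odd Maass cusp forms of the modular
group, and for a Hecke eigenbasis the statement follows from \cite{Li}
and \cite{So}. Those proofs use Hecke operators, and we know of no
substitute for them when $g>1$.

\begin{thebibliography}{CFQ}

\bibitem[Bo]{Bo} A. Borel, Density properties for certain subgroups of
semi-simple groups without compact components, Ann. of Math. 72 (1960),
179--188.

\bibitem[CV]{CV} O. Chalykh, A. Veselov, Commutative rings of partial
differential operators and Lie algebras, Comm. Math. Phys. 126 (1990),
597--611.

\bibitem[CFQ]{CFQ} F. Correa, A. Fring, O. Quintana, Infinite affine,
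hyperbolic and Lorentzian Weyl groups with their associated Calogero
models, arXiv:2307.02613.

\bibitem[Et]{Et} P. Etingof, Cherednik and Hecke algebras of varieties
with a finite group action, arXiv:math/0406499.

\bibitem[GL]{GL} P. G\'erard, \'E. Leichtnam, Ergodic properties of
eigenfunctions for the Dirichlet problem, Duke Math. J. 71 (1993),
559--607.

\bibitem[He]{He} G. Heckman, A remark on the Dunkl
differential-difference operators, in: Harmonic analysis on reductive
groups, Birkh\"auser, 1991.

\bibitem[Ho]{Ho} E. Hopf, Statistik der geod\"atischen Linien in
Mannigfaltigkeiten negativer Kr\"ummung, Ber. Verh. S\"achs. Akad. Wiss.
Leipzig 91 (1939), 261--304.

\bibitem[KH]{KH} A. Katok, B. Hasselblatt, Introduction to the modern
theory of dynamical systems, Cambridge University Press, 1995.

\bibitem[Le]{Le} O. Lechtenfeld, A hyperbolic Kac--Moody Calogero model,
with a joint appendix with D. Zagier, arXiv:2203.06519.

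\bibitem[Li]{Li} E. Lindenstrauss, Invariant measures and arithmetic
quantum unique ergodicity, Ann. of Math. 163 (2006), 165--219.

\bibitem[Mo]{Mo} J. Moser, Stable and random motions in dynamical
systems, Princeton University Press, 1973.

\bibitem[OP]{OP} M. Olshanetsky, A. Perelomov, Quantum integrable systems
related to Lie algebras, Phys. Rep. 94 (1983), 313--404.

\bibitem[RRT]{RRT} A. Rapoport, V. Rom-Kedar, D. Turaev, Approximating
multi-dimensional Hamiltonian flows by billiards, Comm. Math. Phys. 272
(2007), 567--600.

\bibitem[Sh]{Sh} V. Sharafutdinov, Integral geometry of tensor fields,
VSP, Utrecht, 1994.

\bibitem[So]{So} K. Soundararajan, Quantum unique ergodicity for
$SL_2(\bZ)\backslash\mathbb H$, Ann. of Math. 172 (2010), 1529--1538.

\bibitem[Ta]{Ta} K. Taniguchi, On the symmetry of commuting differential
operators with singularities along hyperplanes, arXiv:math-ph/0309011.

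\bibitem[ZZ]{ZZ} S. Zelditch, M. Zworski, Ergodicity of eigenfunctions
for ergodic billiards, Comm. Math. Phys. 175 (1996), 673--682.

\bibitem[Zw]{Zw} M. Zworski, Semiclassical analysis, Graduate Studies in
Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
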